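\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\hU}{\widehat U}

\title{\bf The Airy conjecture for M2-brane integrals\\ on the squashed sphere\\
{\large --- Beyond the Cauchy determinant ---}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-sided subset expansion, resembling that of Kajihara and Noumi, is given for
multiple integrals whose pair factor need not be a Cauchy determinant.
It yields a transformation between integrals of different dimensions,
exact up to exponentially small terms. As an application, the Airy
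conjecture is proved, for every squashing parameter, for the $U(N)$
theories of M2-branes with three adjoint fields and fundamental
flavours. These include the ADHM and $V^{5,2}$ theories.
\end{abstract}

\section*{Introduction}

The subject of this paper is the large $N$ behaviour of a family of
$N$-dimensional hyperbolic hypergeometric integrals $Z_N$. They are the
partition functions of $N$ M2-branes on the squashed sphere $S^3_b$, for
the $U(N)$ gauge theories with three adjoint fields and fundamental
flavours. We prove that
\[
Z_N=e^{A}\,C^{-1/3}\Ai\big(C^{-1/3}(N-B)\big)\,
\big(1+O(e^{-c\sqrt N})\big)
\]
with $A$ independent of $N$ and with explicit $B$ and $C$
(Theorem \ref{thm:M2}). The squashing parameter, the real $R$-charges,
and the number and masses of the flavours are arbitrary.

The Airy formula was found for the ABJM theory on the round sphere by
Fuji--Hirano--Moriyama \cite{FHM}. Mari\~no--Putrov \cite{MP} explained
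it by using the Cauchy determinant to turn the integral into a free
Fermi gas. The \emph{Airy conjecture} of Bobev--Hong--Reys \cite{BHR} and
Hristov \cite{Hr} asserts that the formula persists for all $b$ and all
$R$-charges. Its extension to other theories of M2-branes, with numerical
evidence, is discussed in \cite{Tale}. The Fermi gas method has been
applied to the ADHM theory at $b=1$ \cite{MePu,GM}, at $b^2=3$
\cite{Ha,KNP}, and at a special value of one mass \cite{CKS}; see
\cite{HKP} for recent work in this direction. For our integrals these
cases lie on hypersurfaces of the parameter space, where the pair factor
collapses to a Cauchy determinant. Away from them the particles
interact, and we know of no earlier proof.

Our method has a parallel in Kajihara--Noumi \cite{KN}. They expand one
quantity, depending on two sets of variables, over the subsets of either
set. Specializing the resulting identity gives a transformation between
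series of different dimensions, first for integral parameters and then
in general. In their work the symmetry comes from the Cauchy
determinant. We observe that two similar expansions hold for a general pair
factor vanishing on the diagonal, if each term is allowed to carry a
residual integral. At high density one term on each side dominates. This
gives a transformation which trades dimension for a change of potential
(Theorem \ref{thm:shift}). We then remove its integrality condition, and
an integration by parts leads to the Airy formula.

Several auxiliary ideas are classical. Averages of ratios of
characteristic polynomials and their jumps are familiar in random matrix
theory \cite{FS}. Proposition \ref{prop:local} is a local law of the kind
known for Coulomb gases \cite{Se}. Theorem \ref{thm:gauss} is an analogue
of the strong Szeg\H{o} theorem, and the integration by parts is a loop
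equation \cite{Jo}. Expansions to all orders for other interacting
models, in different scaling regimes, are given in \cite{BGK}.

\par\smallskip\noindent
{\small{\bf Notes.} The proof needs a positive integrand. It therefore
does not cover the conjecture for integrals with Chern--Simons terms,
such as the ABJM integral, or with complex $R$-charges. The constant $A$
is shown to exist, but is not evaluated.}

\section{Two expansions of one integral}

We fix $r>0$ and two functions $[x]$ and $v(x)$, holomorphic on
$|\im x|<r$ and real on $\R$. For real $x$ put $U(x)=-\log([x]^2)$, and
let $\hU(t)=\int U(x)e^{-itx}dx$. Our assumptions are
\begin{equation}\label{eq:hyp}
\begin{array}{ll}
(1)& [x]\text{ is odd, its only zero is a simple zero at }0,\\
   & \text{and }[x]=\pm1+O(e^{-r|x|})\text{ as }\re x\to\pm\infty;\\[2pt]
(2)& \hU(t)>0\text{ for all }t\in\R;\\[2pt]
(3)& v(x)=\pm c_\pm x+O(e^{-r|x|})\text{ as }\re x\to\pm\infty,
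     \text{ with }c_\pm>0.
\end{array}
\end{equation}
No addition formula is required of $[x]$. Let $2\pi\kappa>0$ be the
derivative of $[x]$ at $0$. We study the integrals
\begin{equation}\label{eq:ZN}
Z_N=\frac{\kappa^N}{N!}\int_{\R^N}\Delta(x)^2\prod_{j=1}^Ne^{-v(x_j)}dx_j,
\qquad \Delta(x)=\prod_{i<j}[x_i-x_j].
\end{equation}
We write $v_0(x)=\max(c_+x,-c_-x)$, $U_k=\int x^kU(x)dx$ and
$(f,g)=\int_\R fg\,dx$. The letters $c$ and $K$ denote positive constants
which may change from line to line.

The function $[x]'/[x]=-U'(x)/2$ has residue $1$ at the origin. Hence,
for $0<\pm\im z<r$,
\begin{equation}\label{eq:FT}
\int_\R\frac{[x-z]'}{[x-z]}\,e^{-itx}dx=-it\,e^{-itz}\,\omega_\mp(t),
\qquad \omega_\pm(t)=\frac{\hU(t)}2\pm\frac\pi t .
\end{equation}
The left-hand side is bounded in a horizontal strip of the $t$-plane. In
that strip we therefore have
\begin{equation}\label{eq:Uinf}
t\,\hU(t)=\pm2\pi+O(e^{-c|t|})\qquad(\re t\to\pm\infty).
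\end{equation}

We shall need a regularization of $U$. Put
\[
S_\varepsilon(x)=2\int_0^\varepsilon\Big(1-\frac{|x|}s\Big)_+\frac{ds}s,
\qquad V_\varepsilon=U-S_\varepsilon .
\]
Thus $S_\varepsilon=2\log(\varepsilon/|x|)-2+2|x|/\varepsilon$ on
$[-\varepsilon,\varepsilon]$, and it vanishes elsewhere. It is
nonnegative with integral $2\varepsilon$. The function $V_\varepsilon$ is
continuous, and $V_\varepsilon(0)=2\log(1/\varepsilon)+O(1)$.

\begin{lem}\label{lem:stab}
For all small $\varepsilon$ we have
$\widehat V_\varepsilon(t)\ge c/(1+t^2)$, with $c$ independent of
$\varepsilon$. Moreover, if $N_n$ of the real points $x_1,\dots,x_N$ lie
in $[n,n+1)$, then
\begin{equation}\label{eq:stab}
\Delta(x)^2\le\exp\Big(KN-c\sum_{n\in\Z}N_n^2\Big).
\end{equation}
\end{lem}
Indeed,
\[
\widehat V_\varepsilon(t)=\hU(t)-\frac{2\pi}{|t|}
+\frac8{t^2}\int_\varepsilon^\infty\frac{\sin^2(st/2)}{s^2}\,ds .
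\]
By \eqref{eq:Uinf} this is at least $c/t^2$ for large $|t|$, uniformly in
$\varepsilon\le1$. For bounded $t$ we use
$\widehat V_\varepsilon\ge\hU-2\varepsilon$. Now fix $\varepsilon$. Then
\[
\sum_{i\ne j}U(x_i-x_j)\ge\sum_{i,j}V_\varepsilon(x_i-x_j)-KN
\ge c\sum_{i,j}e^{-|x_i-x_j|}-KN,
\]
which gives \eqref{eq:stab}.

\par\medskip
Let $0<2\delta<r$, and let $\Omega$ be meromorphic and exponentially
decreasing on $|\im x|\le\delta$. Suppose that its poles are simple, and
consist of $z_1,\dots,z_m$ in $0<\im x<\delta$ and $y_1,\dots,y_n$ in
$-\delta<\im x<0$. Set
\[
\mathcal I(\Omega)=\sum_{N\ge0}\frac{\kappa^N}{N!}
\int_{\R^N}\Delta(x)^2\prod_j\Omega(x_j)\,dx_j ,
\]
and define $\mathcal I^\pm(\Omega)$ in the same way with $\R\pm i\delta$
in place of $\R$. These series converge by \eqref{eq:stab}.

In each variable, write
$\int_\R=\int_{\R+i\delta}+2\pi i\sum_a\operatorname{Res}_{z_a}$. Since
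$\Delta$ vanishes on the diagonals, no two variables can occupy the same
pole. The terms are thus indexed by the subsets $I$ of $\{1,\dots,m\}$,
and each subset occurs $N!/(N-|I|)!$ times. Moving the contours downwards
gives a second expansion.

\begin{thm}\label{thm:two}
With $I$ and $L$ running over the subsets of $\{1,\dots,m\}$ and
$\{1,\dots,n\}$ respectively, we have
\begin{align*}
\mathcal I(\Omega)
&=\sum_I\Delta(z_I)^2\prod_{a\in I}\big(2\pi i\kappa\operatorname{Res}_{z_a}\Omega\big)\;
\mathcal I^+\Big(\Omega\prod_{a\in I}[x-z_a]^2\Big)\\
&=\sum_L\Delta(y_L)^2\prod_{k\in L}\big(-2\pi i\kappa\operatorname{Res}_{y_k}\Omega\big)\;
\mathcal I^-\Big(\Omega\prod_{k\in L}[x-y_k]^2\Big).
\end{align*}
\end{thm}

\begin{rem}\rm
Let $\vartheta$ be one of the odd functions used in \cite{KN}, and replace
$[x]^2$ by $\vartheta(x)^2/\big(\vartheta(x+\epsilon)\vartheta(x-\epsilon)\big)$.
Then $\Delta(x)^2$ is proportional to a Cauchy determinant. For
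\[
\Omega(x)=\prod_j\frac{\vartheta(x-z_j+\epsilon)}{\vartheta(x-z_j)}
\prod_k\frac{\vartheta(x+w_k)}{\vartheta(x+w_k+\epsilon)},
\]
the coefficients of $\mathcal I^\pm$ above are the terms on the two sides
of \cite[Theorem 1.3]{KN}, up to one constant raised to the power $|I|$
or $|L|$. In that case the coefficients alone satisfy an identity. For
general $[x]$ we have to keep the residual integrals.
\end{rem}

Fix $0<\eta<\min(r,1)$ and $M>0$, and let $\mu$ be a large real
parameter. By a \emph{potential} we mean a function
\[
w=\mu-v+p,\qquad p\text{ holomorphic and }|p|\le M\text{ on }|\im x|<\eta .
\]
For a function $F$ of the configuration $X=\sum_j\delta_{x_j}$, put
\[
\langle F\rangle_w=\sum_{N\ge0}\frac{\kappa^N}{N!}
\int_{\R^N}F\,\Delta(x)^2\prod_je^{w(x_j)}dx_j,
\qquad \Xi(w)=\langle1\rangle_w .
\]
We take $\delta=\eta/3$, and write $\langle F\rangle_w^\pm$ when the
contours are $\R\pm i\delta$. We also set
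\[
X(f)=\sum_jf(x_j),\qquad P(z)=e^{w(z)/2}\prod_j[x_j-z],\qquad Y(z)=P(z)^2 .
\]

Apply Theorem \ref{thm:two} to $\Omega=e^{w(x)}/([x-z][x-y])$, and multiply
by $-i[z-y]e^{-(w(z)+w(y))/2}$. The result is
\begin{equation}\label{eq:H}
H(z,y):=\Big\langle\frac{P(z)}{P(y)}-\frac{i[z-y]}{P(z)P(y)}\Big\rangle_w^+
=\Big\langle\frac{P(y)}{P(z)}-\frac{i[z-y]}{P(z)P(y)}\Big\rangle_w^- .
\end{equation}
Both expressions are holomorphic for $|\im z|,|\im y|<\delta$, so they
agree on this whole domain. They grow at most exponentially on closed
substrips. In terms of real contours,
\begin{equation}\label{eq:H3}
H(z,y)=-i[z-y]\Big\langle\frac1{P(z)P(y)}\Big\rangle_w+
\begin{cases}
0&(\im y<0<\im z),\\
\langle P(z)/P(y)\rangle_w&(\im z,\im y<0),\\
\langle P(y)/P(z)\rangle_w&(\im z,\im y>0).
\end{cases}
\end{equation}

We now specialize $y$ to $z$. The holomorphic function
$\partial_zH(z,y)|_{y=z}$ equals
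$\langle\mp P'/P-2\pi i\kappa/Y\rangle_w$ for $\pm\im z>0$. Multiply it by
a holomorphic function $g$, and equate the integrals over
$\R\pm i\beta$. The two integrals of $gP'/P$ add up to
\[
\mathrm{p.v.}\!\int_\R g\,\frac{Y'}Y\,dx=X(U*g')-(w,g'),
\]
because $\log Y=w-U*X$ on $\R$. This proves the following identity.

\begin{thm}\label{thm:ward}
Let $g$ be holomorphic on $|\im x|<\delta$ and decrease there faster than
any exponential. For $0<\beta<\delta$,
\[
\big\langle X(U*g')-(w,g')\big\rangle_w
=2\pi i\kappa\Big(\int_{\R-i\beta}-\int_{\R+i\beta}\Big)
g(z)\,\langle Y(z)^{-1}\rangle_w\,dz .
\]
\end{thm}

\section{Passage to high density}

In this section we show that $1/Y$ is exponentially small off the real
axis. By a \emph{test function centred at} $a\in\R$ we mean a holomorphic
function on $|\im x|<\eta$ bounded by $Me^{-\eta|x-a|}$. All estimates are
for $\mu\to\infty$. They are uniform in the potential, the test functions
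and the centre, as long as $\eta$ and $M$ are fixed. We change $\eta$ and
$M$ finitely many times without comment. For a function $h$ on a strip,
$h^\circ(x)=\frac12\big(h(x)+\overline{h(\bar x)}\big)$ denotes the
holomorphic extension of its real part on $\R$.

Let $\Lambda$ be the Fourier multiplier $1/\hU$. By \eqref{eq:hyp} and
\eqref{eq:Uinf}, $1/\hU$ is holomorphic and $O(1+|t|)$ in a strip. Hence
$\Lambda f=k*(1-\partial^2)^2f$, where $k$ is even, $|k(x)|\le Ke^{-c|x|}$
and $\int k=1/U_0$. The operators $\Lambda$ and $U*$ are mutually inverse
on potentials and test functions, and both preserve test functions. Put
\[
\rho_w=\Lambda w,\qquad \nu_w=X-\rho_w\,dx,\qquad
\bar\rho(x)=\frac{\mu-v_0(x)}{U_0}.
\]
The derivatives of $w$ are bounded on closed substrips, so there
\begin{equation}\label{eq:rho}
\rho_w(x)=\bar\rho(\re x)+O(1).
\end{equation}
We fix $\lambda>0$ such that $v_0(x)\le\mu/2$ for $|x|\le3\lambda\mu$.

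If $w$ is real on $\R$, then $\E_w=\langle\,\cdot\,\rangle_w/\Xi(w)$ is an
expectation. From \eqref{eq:stab} we get
\[
1\le\Xi(w)\le\prod_{n\in\Z}\ \sum_{j\ge0}\frac1{j!}\,e^{j(\mu+K-c|n|)-cj^2}
\le e^{K\mu^3}.
\]
Applying this to $w+s$, for any fixed $s>0$, we obtain
\begin{equation}\label{eq:crude}
\E_w\,e^{sN}\le e^{K\mu^3},\qquad \E_wN\le K\mu^3 .
\end{equation}

\begin{prop}\label{prop:local}
Let $w$ be a real potential and $\phi$ a real test function centred at
$a$, with $|a|\le3\lambda\mu$. Then
\[
\E_w\,\nu_w(\phi)^2\le K\mu\log\mu,\qquad
\log\E_w\,e^{\nu_w(\phi)}=O\big(\sqrt{\mu\log\mu}\big).
\]
\end{prop}

For the proof we drop the index $w$. Let $\psi(x)=1/\cosh\gamma(x-a)$,
where $\gamma<\eta$ is a small constant chosen below. Let $Y_j$ be the
function $Y$ of the configuration with $x_j$ removed. Since $U*\rho=w$,
\[
\mathcal E:=\iint_{x\ne y}\psi(x)^2U(x-y)\,\nu(dx)\nu(dy)
=-\sum_j\psi(x_j)^2\log Y_j(x_j)+\int\psi^2\rho\log Y\,dx .
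\]
We bound this energy from above and from below.

The definition of $\E$ gives the Georgii--Nguyen--Zessin identity
\[
\E\sum_jF(x_j,X-\delta_{x_j})=\kappa\int\E\big(Y(x)F(x,X)\big)dx .
\]
So the first term of $\mathcal E$ has mean
$-\kappa\int\psi^2\,\E(Y\log Y)\le K$, and also $\kappa\int\E Y=\E N$.
Where $\rho>0$ we use $\rho\le K\mu$ and $\log Y\le3\log\mu+\mu^{-3}Y$.
Where $\rho\le0$ we have $|x-a|\ge c\mu$, and this region contributes
$O(1)$ by \eqref{eq:crude} and $|\log Y|\le|w|+|U|*X$. Hence
\begin{equation}\label{eq:up}
\E\,\mathcal E\le K\mu\log\mu .
\end{equation}

Take $\varepsilon=1/\mu$. Let $\mathcal E'$ be the same double integral
with $V_\varepsilon$ in place of $U$ and with the diagonal included. The
diagonal contributes $V_\varepsilon(0)X(\psi^2)$. In the integral of
$\psi^2S_\varepsilon$ against $\nu\otimes\nu$, the part $X\otimes X$ is
nonnegative. The other parts are $O(X(\psi^{3/2})+\mu)$, because
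$\psi^{1/2}|\rho|\le K\mu$ and $\int S_\varepsilon=2/\mu$. Put
$\sigma=\psi\nu$, and let $\|\sigma\|$ be its norm in $H^{-1}(\R)$. As
$X(\psi^{3/2})=\sigma(\psi^{1/2})+O(\mu)$, we find
\begin{equation}\label{eq:mid}
\mathcal E'\le\mathcal E+K(\mu+\|\sigma\|)\log\mu .
\end{equation}

On the other hand, symmetrization in $x$ and $y$ gives
\begin{gather*}
\mathcal E'=\iint\big(V_\varepsilon(x-y)+W(x,y)\big)\sigma(dx)\sigma(dy),\\
W(x,y)=\Big(\cosh\log\frac{\psi(x)}{\psi(y)}-1\Big)V_\varepsilon(x-y).
\end{gather*}
By Lemma \ref{lem:stab}, $V_\varepsilon$ contributes at least
$c\|\sigma\|^2$. We have $|(\log\psi)'|\le\gamma$, and
$|u^jV_\varepsilon^{(j)}(u)|\le K(1+|\log|u||)e^{-c|u|}$ for $j=0,1,2$,
uniformly in $\varepsilon$. Therefore $W$, $\partial_xW$, $\partial_yW$ and
$\partial_x\partial_yW$ are bounded by $\gamma^2$ times a fixed integrable
function of $x-y$. Write $\sigma=\sigma_0+\sigma_1'$ with
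$\|\sigma_0\|_{L^2}^2+\|\sigma_1\|_{L^2}^2=\|\sigma\|^2$. Integration by
parts and Young's inequality show that $W$ contributes
$O(\gamma^2)\|\sigma\|^2$. We fix $\gamma$ so small that
$\mathcal E'\ge c\|\sigma\|^2$.

Now $\E\|\sigma\|^2$ is finite, since $\|\sigma\|\le K(N+\mu)$. So
\eqref{eq:up} and \eqref{eq:mid} give $\E\|\sigma\|^2\le K\mu\log\mu$. The
first assertion follows, because $\phi/\psi$ is bounded in $H^1$. The
second follows from the first, applied to the potentials $w+s\phi$, since
\[
\log\E_w\,e^{\nu_w(\phi)}
=\int_0^1\E_{w+s\phi}\,\nu_{w+s\phi}(\phi)\,ds+\tfrac12(\phi,\Lambda\phi).
\]
This completes the proof of Proposition \ref{prop:local}.

\par\medskip
For $z,y$ in the strip $|\im x|<\eta$ with $\im y<0$ and $\pm\im z>0$,
define $f_{z,y}$ by
\[
e^{-f_{z,y}(x)}=[x-z]^{\pm1}[x-y],\qquad f_{z,y}(+\infty)=0 .
\]
By \eqref{eq:FT} its derivative has integral zero. So $f_{z,y}$ decreases
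exponentially in both directions, and
\begin{equation}\label{eq:fhat}
\widehat f_{z,y}(t)=\frac{\hU(t)}2\big(e^{-ity}\pm e^{-itz}\big)
+\frac\pi t\big(e^{-ity}-e^{-itz}\big).
\end{equation}
It follows that
\begin{equation}\label{eq:mean}
(\rho_w,f_{z,y})=\frac{w(y)\pm w(z)}2+i\pi\int_y^z\rho_w(x)\,dx .
\end{equation}
In fact, \eqref{eq:fhat} is this formula with $e^{-itx}$ and $U*e^{-itx}$
in place of $\rho_w$ and $w$. Fourier inversion extends it to
$\rho_we^{-\epsilon x^2}$, and we let $\epsilon\to0$.

For real $w$ and $\im z=\beta>0$, formulas \eqref{eq:mean} and
\eqref{eq:rho} give
\[
\log|Y(z)|=\log|Y(\bar z)|
=2\pi\beta\,\bar\rho(\re z)-\nu_w(f_{z,\bar z})+O(1).
\]
Here $f_{z,\bar z}$ is a real test function centred at $\re z$. For complex
$w$, replacing $w$ by $w^\circ$ changes $|Y|$ by a bounded factor.
Proposition \ref{prop:local} and \eqref{eq:crude} now yield the estimate
we need.

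\begin{prop}\label{prop:Y}
Fix $0<\beta<\delta$. For every potential $w$ and $|\im z|=\beta$,
\[
\E_{w^\circ}|Y(z)|^{\pm1}\le
\begin{cases}
\exp\big(\pm2\pi\beta\,\bar\rho(\re z)+o(\mu)\big)&\text{if }|\re z|\le3\lambda\mu,\\
\exp(K\mu^3+K|z|)&\text{always.}
\end{cases}
\]
\end{prop}

\section{Transformation between different dimensions}

For a potential $w$ and a test function $h$, both possibly complex, define
\[
\Phi_w(h)=\Xi(w+U*h)\,\exp\big(-(w,h)-\tfrac12(h,U*h)\big).
\]
Directly from the definition,
\begin{equation}\label{eq:coc}
\Phi_w(h+\tilde h)=\Phi_{w+U*h}(\tilde h)\,\exp\big(-(w,h)-\tfrac12(h,U*h)\big).
\end{equation}
In this section all centres satisfy $|a|\le\lambda\mu$.

We call a quantity \emph{moderate} if it is bounded by
$e^{o(\mu)}\Xi(w^\circ)$, and we write $F\approx G$ if
$|F-G|\le Ke^{-c\mu}\,\Xi(w^\circ)$. Since $\im w$ is bounded on $\R$,
Proposition \ref{prop:local} with $\phi=U*h^\circ$ shows that
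\begin{equation}\label{eq:mod}
\Xi(w^\circ+U*h^\circ)\,\big|\exp\big(-(w,h)-\tfrac12(h,U*h)\big)\big|
\quad\text{is moderate.}
\end{equation}
In particular $\Phi_w(h)$ is moderate.

We also recall the two-constants theorem. If a holomorphic function is
bounded by $M_1$ on a domain and by $M_0\le M_1$ on a segment in it, then on
any compact subset it is bounded by $M_0^\alpha M_1^{1-\alpha}$, where
$\alpha>0$ depends only on the geometry. Thus a moderate holomorphic
function which is $\approx0$ on a fixed segment is $\approx0$ on every
compact subset. We refer to this as \emph{propagation}.

\begin{thm}[Change of dimension]\label{thm:shift}
Let $h$ and $\tilde h$ be test functions centred at $a$. If
$\int(h-\tilde h)\,dx\in\Z$, then $\Phi_w(h)\approx\Phi_w(\tilde h)$.
\end{thm}
To see the meaning, take $\tilde h=0$ and $\int h=s\in\Z$, replace $w$ by
$w+i\theta$, and extract the coefficient of $e^{iN\theta}$. The theorem then
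compares the $(N+s)$-dimensional integral for $w+U*h$ with the
$N$-dimensional integral for $w$. We prove it in two steps.

\subsection*{\normalsize The case of equal integrals}

Let $g$ be a test function centred at $a$. We claim that
\begin{equation}\label{eq:w0}
\big\langle X(U*g')-(w,g')\big\rangle_w\approx0 .
\end{equation}
Put $\chi(x)=\exp(-e^{-\lambda\mu}\cosh(x-a))$. On our strip $|\chi|\le1$
and $|1-\chi|\le\min(2,e^{|x-a|-\lambda\mu})$. So $g(1-\chi)$ is $e^{-c\mu}$
times a test function, and it satisfies \eqref{eq:w0} because
$\E_{w^\circ}N\le K\mu^3$.

To $g\chi$ we apply Theorem \ref{thm:ward}. For
$|\re z-a|\le2\lambda\mu$ we have $\bar\rho(\re z)\ge\mu/(2U_0)$, so
$\langle Y(z)^{-1}\rangle_w\approx0$ by Proposition \ref{prop:Y}. For the
remaining $z$ we have $|\chi(z)|\le\exp(-ce^{|z-a|/2})$, which outweighs the
second bound of that proposition. This proves \eqref{eq:w0}.

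If $\int(h-\tilde h)=0$, then $h-\tilde h=g'$ with a test function $g$. Put
$h^s=\tilde h+sg'$ and $w^s=w+U*h^s$ for $0\le s\le1$. Then
\[
\frac d{ds}\Phi_w(h^s)=\big\langle X(U*g')-(w^s,g')\big\rangle_{w^s}
\exp\big(-(w,h^s)-\tfrac12(h^s,U*h^s)\big).
\]
This is $\approx0$ by \eqref{eq:w0} for $w^s$ and by \eqref{eq:mod}. Hence
$\Phi_w(h)\approx\Phi_w(\tilde h)$.

\subsection*{\normalsize Shift of the integral by one}

Let $h_a(x)=\pi^{-1/2}e^{-(x-a)^2}$ and $F(s)=\Phi_w(sh_a)$. This function is
entire, and moderate on bounded sets. By the first step
$\Phi_w(h)\approx F(\int h)$. It remains to prove that
\begin{equation}\label{eq:per}
F(s+1)\approx F(s)\quad\text{on bounded sets.}
\end{equation}

Fix a small $\beta>0$. Let $y=a-2i\beta$, let $z$ lie in the disc
$D=\{|z-a|<\beta\}$, and put $u=z-y$. By \eqref{eq:Uinf}, the function
\[
q(u)=\frac1{2\pi}\int_\R\frac{\omega_+(t)\omega_-(t)}{\hU(t)}\,(1-\cos tu)\,dt
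\]
is holomorphic in a strip. Define, for $z\in D$,
\[
\Gamma(z)=\exp\Big(i\pi\int_y^z\rho_w\,dx+q(u)\Big),\qquad
s(z)=\frac{i\pi u}{U_0}.
\]
We compare $H(z,y)$ with $\Gamma(z)$ on the two sides of the real axis.

Write $f=f_{z,y}$. We have
$\frac12(f,\Lambda f)=\frac1{4\pi}\int\widehat f(t)\widehat f(-t)\hU(t)^{-1}dt$
and $\omega_\pm(-t)=\omega_\mp(t)$. If $\im z<0$, then
$\widehat f=\omega_+(e^{-ity}-e^{-itz})$, and so
\[
\tfrac12(f,\Lambda f)=q(u),\qquad \textstyle\int\Lambda f=s(z).
\]
If $\im z>0$, then $\widehat f=\omega_+e^{-ity}+\omega_-e^{-itz}$. Since
$\omega_++\omega_-=\hU$,
\[
\widehat f(t)\widehat f(-t)=2\omega_+\omega_-(1-\cos tu)+\hU\,\widehat f_{u,-u}(t),
\]
and so
\[
\tfrac12(f,\Lambda f)=q(u)+\tfrac12f_{u,-u}(0),\qquad
\textstyle\int\Lambda f=s(z)+1 .
\]
Here $\exp(\frac12f_{u,-u}(0))=i/[u]$: the squares agree, and both sides are
positive when $u$ is purely imaginary.

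Now
$\Xi(w+f)=\Phi_w(\Lambda f)\exp\big((\rho_w,f)+\frac12(f,\Lambda f)\big)$.
Inserting this and \eqref{eq:mean} into \eqref{eq:H3}, we obtain the exact
formulas
\begin{equation}\label{eq:HG}
\frac{H(z,y)}{\Gamma(z)}=
\begin{cases}
\Phi_w(\Lambda f)&(\im z>0),\\[2pt]
\Phi_w(\Lambda f)-\dfrac{i[u]}{\Gamma(z)}\Big\langle\dfrac1{P(z)P(y)}\Big\rangle_w
&(\im z<0).
\end{cases}
\end{equation}
Put $\varrho=\bar\rho(a)$. On $D$ we have
$|\Gamma(z)|\asymp e^{-\pi\varrho\im u}$. For $\im z=-\beta/2$, the
Cauchy--Schwarz inequality and Proposition \ref{prop:Y} bound the last term of
\eqref{eq:HG} by $e^{-\pi\beta\varrho+o(\mu)}\Xi(w^\circ)$. For
$\im z=\pm\beta/2$, the function $\Lambda f$ is a test function centred at
$a$. Hence, on these two chords of $D$,
\begin{equation}\label{eq:chords}
\frac{H(z,y)}{\Gamma(z)}\approx
\begin{cases}
F(s(z)+1)&(\im z=\beta/2),\\ F(s(z))&(\im z=-\beta/2).
\end{cases}
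\end{equation}

We next check that $H/\Gamma$ is moderate on all of $D$. Consider
\[
H(z,y)\exp\big(-i\pi\varrho\,(z-y)-\cosh(z-a)\big)
\]
on the strip $|\im z|\le\beta$. It tends to $0$ at infinity. On the two
boundary lines, \eqref{eq:H3}, the Cauchy--Schwarz inequality and
Proposition \ref{prop:Y} give
\[
|H(z,y)|\le\exp\big(-\pi\varrho\im(z-y)+K|z-a|+o(\mu)\big)\,\Xi(w^\circ)
\]
for $|\re z-a|\le2\lambda\mu$, and
$|H(z,y)|\le\exp(K\mu^3+K|z|)\,\Xi(w^\circ)$ otherwise. So our function is
moderate on the boundary, and by the maximum principle it is moderate inside.

By propagation, both relations \eqref{eq:chords} now hold on
$|z-a|\le\beta/2$. Thus $F(s+1)\approx F(s)$ on a fixed disc. A second
propagation gives \eqref{eq:per}. This completes the proof of
Theorem \ref{thm:shift}.

\subsection*{\normalsize Removal of the integrality condition}

For complex $\mu$ write $\Xi_\mu=\sum_{N\ge0}Z_Ne^{N\mu}$.

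\begin{thm}\label{thm:gauss}
Let $w=\mu-v$, with $\mu$ real.
\begin{enumerate}
\item[{\rm(1)}] For test functions $\phi$ centred at $0$,
\[
\E_w\,e^{\nu_w(\phi)}=e^{(\phi,\Lambda\phi)/2}+O(e^{-c\mu}).
\]
\item[{\rm(2)}] For each fixed $\theta_0\in(0,\pi)$ we have
$|\Xi_{\mu+i\theta}|\le Ke^{-c\mu}\,\Xi_\mu$ on $\theta_0\le|\theta|\le\pi$.
\end{enumerate}
\end{thm}

For the proof, let $|\theta|\le\pi$ and $0<\tau\le1$. For integers
$0\le l\le\lambda\mu$ put
\[
w_l=w+i\theta-i\tau\,U*(h_1+\dots+h_l),\qquad F_l(s)=\Phi_{w_l}(sh_l).
\]
The $w_l$ are potentials with a common bound $M$, and $w_l^\circ=w$. By
Theorem \ref{thm:shift} and \eqref{eq:coc},
\begin{equation}\label{eq:step}
F_{l-1}(s-i\tau)\approx\Phi_{w_{l-1}}\big((s-i\tau)h_l\big)=\gamma_lF_l(s),
\end{equation}
where $\gamma_l=\exp\big(i\tau(w_{l-1},h_l)+\frac12\tau^2(h_l,U*h_l)\big)$.
We have $|\gamma_l|\le e^{-\tau\theta+K_0\tau^2}$, with $K_0$ depending only
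on $U$. Fix $\tau$ so that $K_0\tau\le\theta_0/2$.

Let $a_n(l)=\int_0^1F_l(s)e^{-2\pi ins}ds$, and consider the integers $n$ with
$\theta+2\pi n\ge\theta_0$. They are nonnegative. In $a_n(l-1)$ move the path
down by $\tau$. By \eqref{eq:per}, the two vertical sides together contribute
$O(e^{-c\mu}\Xi_\mu/(1+n))$. On the bottom side we use \eqref{eq:step}. With
Bessel's inequality this gives
\[
a_n(l-1)=e^{-2\pi n\tau}\gamma_l\,a_n(l)+\epsilon_n,\qquad
\Big(\sum_n|\epsilon_n|^2\Big)^{1/2}\le Ke^{-c\mu}\,\Xi_\mu .
\]
If $\alpha_l$ is the $\ell^2$ norm of $a_n(l)$ over these $n$, we get
\[
\alpha_{l-1}\le e^{-\tau\theta_0/2}\alpha_l+Ke^{-c\mu}\,\Xi_\mu .
\]
Every $\alpha_l$ is moderate, so $\lfloor\lambda\mu\rfloor$ iterations give
$\alpha_0\approx0$. Replacing $\tau$ by $-\tau$ treats the $n$ with
$\theta+2\pi n\le-\theta_0$.

If $\theta_0\le|\theta|\le\pi$, all $n$ are covered, and $F_0\approx0$ in
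$L^2(0,1)$. If $\theta=0$, we get $F_0\approx a_0(0)$ in $L^2(0,1)$. These
relations hold uniformly on $[0,1]$, because $F_0'$ is moderate and
$\|G\|_\infty^2\le\|G\|_2^2+2\|G\|_2\|G'\|_2$. By propagation they hold on
bounded sets. Since $F_0(0)=\Xi_{\mu+i\theta}$, the first relation gives (2).
The second gives
$\Phi_w(\Lambda\phi)\approx F_0(\int\Lambda\phi)\approx F_0(0)=\Xi_\mu$, which
is (1).

\section{The Airy formula}

In this section $w=\mu-v$, and we omit the index $w$. Put
$\ell=c_+^{-1}+c_-^{-1}$ and
\begin{equation}\label{eq:BC}
C=\frac{\ell}{2U_0},\qquad
B=\frac\ell{4\pi}\int_\R\frac{(t\hU)'}{\hU}\,dt
+\frac{(c_++c_-)U_2}{4U_0^2}-\frac1{U_0}\int_\R(v-v_0)\,dx .
\end{equation}

\subsection*{\normalsize The mean number of particles}

Theorem \ref{thm:gauss} says nothing about the two edges of the gas. Because
$v$ is asymptotically linear, an integration by parts avoids them. Let
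\[
\xi(x)=\frac{c_+^{-1}e^x-c_-^{-1}e^{-x}}{e^x+e^{-x}},\qquad
R(x,y)=-\tfrac12\big(\xi(x)-\xi(y)\big)U'(x-y).
\]
Then $1-\xi v'$ is a test function centred at $0$. The kernel $R$ is symmetric,
holomorphic and $O(e^{-c|x|-c|y|})$ on a product of strips, and
$R(x,x)=\xi'(x)$. Multiply the integrand of \eqref{eq:ZN} by $\xi(x_j)$,
differentiate in $x_j$, integrate, and sum over $j$ and $N$. This gives
$\E X(\xi v')=\E\sum_{i,j}R(x_i,x_j)$, that is,
\begin{equation}\label{eq:vir}
\E N=\E X(1-\xi v')+\E\iint R\,dX\,dX .
\end{equation}

Cauchy's estimates applied to Theorem \ref{thm:gauss}(1) give
\[
\E\,\nu(\phi_1)=O(e^{-c\mu}),\qquad
\E\,\nu(\phi_1)\nu(\phi_2)=(\phi_1,\Lambda\phi_2)+O(e^{-c\mu}).
\]
By homogeneity, the errors are proportional to the bounds $M$ of the test
functions involved. To apply this to $R$, we write, for a small $\beta$,
\[
R(x,y)=\frac1{2\pi i}\Big(\int_{\R-i\beta}-\int_{\R+i\beta}\Big)
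\frac{e^{-(z-x)^2}}{z-x}\,R(z,y)\,dz .
\]
For small $\eta$, the two factors are test functions of $x$ and of $y$ centred
at $0$, with bounds $O(e^{\eta|z|})$ and $O(e^{-2\eta|z|})$. Also
$\int R(x,y)\rho(y)dy$ is $\mu$ times a test function. Substituting
$X=\rho\,dx+\nu$ in \eqref{eq:vir}, we get $\E N=T_1+T_2+O(e^{-c\mu})$, where
\[
T_1=\int(\Lambda_yR)(x,x)\,dx,\qquad
T_2=\int\rho\,(1-\xi v')\,dx+\iint R(x,y)\rho(x)\rho(y)\,dx\,dy .
\]

We have $\int R(x,x+u)dx=-\frac\ell2uU'(u)$, and the Fourier transform of this
function is $\frac\ell2(t\hU)'$. Applying $\Lambda$ and setting $u=0$ gives
\[
T_1=\frac\ell{4\pi}\int_\R\frac{(t\hU)'}{\hU}\,dt .
\]

To evaluate $T_2$, restrict all integrals to $[-T,T]$ and let $T\to\infty$ with
$\mu$ fixed. Since $-v'=U'*\rho$ as a principal value,
\begin{equation}\label{eq:T2}
T_2=\lim_{T\to\infty}\Big(\int_{-T}^T\rho\,dx
+\iint_{|x|<T<|y|}\xi(x)\rho(x)U'(x-y)\rho(y)\,dx\,dy\Big).
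\end{equation}
As $x\to\pm\infty$ we have $\xi=\pm1/c_\pm$ and $\rho=(\mu\mp c_\pm x)/U_0$,
up to exponentially small terms. For linear $\rho$,
\[
\int_{T-u}^T\rho(x)\rho(x+u)\,dx=u\rho(T)^2-\tfrac16u^3\rho'^{\,2}.
\]
Moreover $-\int_0^\infty uU'du=U_0/2$ and $-\int_0^\infty u^3U'du=3U_2/2$. So
the double integral in \eqref{eq:T2} equals
\[
\sum_\pm\Big(\frac{(\mu-c_\pm T)^2}{2c_\pm U_0}-\frac{c_\pm U_2}{4U_0^2}\Big)+o(1).
\]
Integrating $U*\rho=\mu-v$ over $[-T,T]$, we find
\[
\int_{-T}^T\rho\,dx=\frac1{U_0}\int_{-T}^T(\mu-v)\,dx
+\frac{(c_++c_-)U_2}{2U_0^2}+o(1).
\]
The terms containing $T$ cancel in the sum, and $T_1+T_2=C\mu^2+B$. Since
$\E N=\partial_\mu\log\Xi_\mu$, there is a real constant $A$ such that
\begin{equation}\label{eq:J}
\log\Xi_\mu=J(\mu)+O(e^{-c\mu}),\qquad J(\mu)=\frac C3\mu^3+B\mu+A .
\end{equation}

\subsection*{\normalsize From $\Xi_\mu$ to $Z_N$}

We have $|\Xi_{\mu+i\theta}|\le\Xi_\mu$ and
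$\re J(\mu+i\theta)=J(\mu)-C\mu\theta^2$. So the entire function
$\Xi_ze^{-J(z)}-1$ is $O(e^{C\mu})$ on the disc $|z-\mu|\le1$. On the real
diameter it is $O(e^{-c\mu})$ by \eqref{eq:J}. In either half-disc, the harmonic
measure of the arc seen from $\mu+i\theta$ tends to $0$ with $\theta$. Hence
there is a $\theta_0>0$, independent of $\mu$, such that
\[
\Xi_{\mu+i\theta}=e^{J(\mu+i\theta)}\big(1+O(e^{-c\mu})\big)
\qquad(|\theta|\le\theta_0).
\]
Together with Theorem \ref{thm:gauss}(2), this gives
\begin{align*}
Z_N&=\frac1{2\pi}\int_{-\pi}^\pi\Xi_{\mu+i\theta}\,e^{-N(\mu+i\theta)}d\theta\\
&=\frac1{2\pi}\int_\R e^{J(\mu+i\theta)-N(\mu+i\theta)}d\theta
+O\big(e^{J(\mu)-N\mu-c\mu}\big).
\end{align*}
The main term is $e^AC^{-1/3}\Ai(C^{-1/3}(N-B))$. For $\mu=\sqrt{(N-B)/C}$ it is
asymptotic to $(4\pi C\mu)^{-1/2}e^{J(\mu)-N\mu}$. We have proved the following.

\begin{thm}[Airy formula]\label{thm:airy}
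Assume \eqref{eq:hyp}, and define $B$ and $C$ by \eqref{eq:BC}. There are
constants $A\in\R$ and $c>0$ such that the integrals \eqref{eq:ZN} satisfy
\begin{equation}\label{eq:airy}
Z_N=e^A\,C^{-1/3}\Ai\big(C^{-1/3}(N-B)\big)\big(1+O(e^{-c\sqrt N})\big)
\qquad(N\to\infty).
\end{equation}
\end{thm}

\subsection*{\normalsize M2-branes on the squashed sphere}

Let $b>0$, or let $|b|=1$ with $\re b>0$. Put $Q=b+b^{-1}$ and
$D(t)=\sinh(bt/2)\sinh(t/(2b))$. The double sine function is given by
\[
\log S_b(y)=\int_0^\infty\Big(\frac{\sinh((Q/2-y)t)}{2D(t)}-\frac{Q-2y}t\Big)\frac{dt}t
\qquad(0<\re y<Q).
\]
We use the standard relation
$S_b(ix)S_b(-ix)=1/\big(4\sinh(\pi bx)\sinh(\pi x/b)\big)$. Take real parameters
$d_1,d_2,d_3$, $g_k$, $m_k$ $(k=1,\dots,n)$ and $\zeta$ such that
\begin{equation}\label{eq:par}
d_a>0,\quad\sum_ad_a=Q,\quad|g_k|<\frac Q2,\quad
|\zeta|<G:=\sum_kg_k,\quad\sum_kg_km_k=0 .
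\end{equation}
The partition function on $S^3_b$ is the integral \cite{HHL}
\begin{equation}\label{eq:M2}
\begin{split}
Z_N=\frac1{N!}\int_{\R^N}&\prod_{i<j}4\sinh(\pi bx_{ij})\sinh(\pi x_{ij}/b)
\prod_{a=1}^3\prod_{i,j=1}^NS_b(d_a+ix_{ij})\\
&\cdot\prod_{j=1}^Ne^{2\pi\zeta x_j}\prod_{k=1}^n
\Big|S_b\Big(\frac Q2-g_k+i(x_j-m_k)\Big)\Big|^2dx_j,
\end{split}
\end{equation}
where $x_{ij}=x_i-x_j$. The adjoint fields have $R$-charges $2d_a/Q$. The $k$-th
flavour has $R$-charge $1-2g_k/Q$ and mass $m_k$, and $\zeta$ describes the mixing
with the topological symmetry. The last condition in \eqref{eq:par} is a
normalization, reached by translating the $x_j$.

Let $\varphi_g(x)=-\log\big(S_b(Q/2-g+ix)S_b(Q/2-g-ix)\big)$. For $|g|<Q/2$,
\[
\varphi_g(x)=-\frac14\Big(\int_{\R+i0}+\int_{\R-i0}\Big)
\frac{\sinh gt}{tD(t)}\,e^{ixt}dt,\qquad
\widehat{\varphi_g''}(t)=\frac{\pi t\sinh gt}{D(t)} .
\]
So $\varphi_g$ is holomorphic in a strip. Moving the contours past $t=0$ gives
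$\varphi_g(x)=\pm2\pi gx+O(e^{-c|x|})$ there, as $\re x\to\pm\infty$. Set
\begin{gather*}
[x]^2=4\sinh(\pi bx)\sinh(\pi x/b)\prod_ae^{-\varphi_{Q/2-d_a}(x)},\\
v(x)=-2\pi\zeta x+\sum_k\varphi_{g_k}(x-m_k).
\end{gather*}
By \eqref{eq:par}, conditions (1) and (3) of \eqref{eq:hyp} hold for small $r$,
with $c_\pm=2\pi(G\mp\zeta)$. We have $\kappa=\prod_aS_b(d_a)$, which accounts for
the factors with $i=j$ in \eqref{eq:M2}. So \eqref{eq:M2} is exactly
\eqref{eq:ZN}.

Furthermore $U=\sum_a\varphi_{Q/2-d_a}-\varphi_{Q/2}$, the last term being the
limit $g\to Q/2$. The identity
$\sinh(Qt/2)-\sum_a\sinh((Q/2-d_a)t)=4\prod_a\sinh(d_at/2)$ gives
\[
\hU(t)=\frac{4\pi}{tD(t)}\prod_{a=1}^3\sinh\frac{d_at}2>0 ,
\]
which is condition (2). Expanding at $t=0$, we find
\begin{gather*}
U_0=2\pi d_1d_2d_3,\qquad
\frac{U_2}{U_0}=\frac{Q^2-2-\sum_ad_a^2}{12},\\
\int(v-v_0)\,dx=\frac12\int x^2v''dx
=\frac\pi6\sum_kg_k\big(Q^2-2-4g_k^2+12m_k^2\big).
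\end{gather*}
Finally $t\hU=2\pi\prod_a(1-e^{-d_at})/\big((1-e^{-bt})(1-e^{-t/b})\big)$, and
$\int_0^\infty t\,\partial_t\log(1-e^{-st})\,dt=\pi^2/(6s)$ for $\re s>0$. Hence
\[
\int_\R\frac{(t\hU)'}{\hU}\,dt=\frac{\pi^2}3\Big(\sum_a\frac1{d_a}-Q\Big).
\]
Substituting these values in \eqref{eq:BC}, we obtain our main result.

\begin{thm}[Airy conjecture for the integrals \eqref{eq:M2}]\label{thm:M2}
For all parameters satisfying \eqref{eq:par}, the partition function
\eqref{eq:M2} obeys \eqref{eq:airy} with
\begin{align*}
C&=\frac{G}{4\pi^2d_1d_2d_3\,(G^2-\zeta^2)},\\
B&=\frac{G}{12(G^2-\zeta^2)}\Big(\sum_a\frac1{d_a}-Q\Big)
-\frac{\sum_kg_k\big(Q^2-2+\sum_ad_a^2-8g_k^2+24m_k^2\big)}{24\,d_1d_2d_3}.
\end{align*}
\end{thm}

\begin{rem}\rm
The ADHM theory is the case $g_k=d_3/2$. For $n=1$ it describes M2-branes in flat
space. Put
$(\Delta_1,\dots,\Delta_4)=\frac2Q(d_1,d_2,G+\zeta,G-\zeta)$, so that
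$\sum_a\Delta_a=2$. Then
\[
C=\frac2{\pi^2Q^4\prod_a\Delta_a},\qquad
B=\frac1{24}-\frac1{12}\sum_a\frac1{\Delta_a}
+\frac{1-\frac14\sum_a\Delta_a^2}{3Q^2\prod_a\Delta_a}.
\]
These are the values conjectured in \cite{BHR,Hr} for the dual description, the
ABJM theory at level one.

For general $n$, at the superconformal point $d_1=d_2=Q/4$, $\zeta=m_k=0$, we get
\[
C=\frac{32}{\pi^2nQ^4},\qquad
B=-\frac{7n}{24}-\frac1{3n}+\frac{2(n^2+5)}{3nQ^2}.
\]
At $b=1$ this is the known value $B=\frac1{2n}-\frac n8$ of \cite{MePu,GM}. At
$b^2=3$ and $n=1$ it gives $C=9/(8\pi^2)$ and $B=1/8$, as in \cite{Ha}. In both
cases one of the $d_a$ equals $b^{\pm1}$, which makes $\Delta(x)^2$ a Cauchy
determinant.
\end{rem}

\begin{rem}\rm
The theory dual to $AdS_4\times V^{5,2}/\Z_n$ is the case $d_a=g_k=Q/3$,
$\zeta=m_k=0$. Here
\[
C=\frac{81}{4\pi^2nQ^4},\qquad
B=-\frac n6-\frac1{4n}+\frac{3(n^2+3)}{4nQ^2}.
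\]
This example lies off the hypersurfaces $d_a=b^{\pm1}$ even on the round sphere.
\end{rem}

\end{document}
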